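\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proofclaim}[1][Proof of claim]{\begin{proof}[#1]}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\lev}{lev}

\title{Oriented trees in oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that minimum semidegree $(k+\ell)/2+O(k^{39/40})$ forces an oriented graph to contain every oriented tree with $k$ vertices and $\ell$ leaves.
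Neither the order of the host graph nor the degrees of the tree are restricted, and the bound is best possible up to the error term for all $k$ and~$\ell$.
This is an asymptotic semidegree analogue of a conjecture of Havet and Thomass\'e on tournaments; the case $\ell=2$ is the asymptotic form of a conjecture of Stein.
In dense oriented graphs we also find the threshold for individual trees: if $T$ has small maximum degree and small diameter, then the semidegree that forces all orientations of~$T$ is asymptotically its independence number.
\end{abstract}

\section{Introduction}

A graph of minimum degree $k-1$ contains every tree on $k$ vertices, as one sees by embedding the tree greedily.
The same argument works for oriented trees in a digraph~$G$ with $\delta^0(G)\ge k-1$, where the \emph{minimum semidegree}~$\delta^0(G)$ is the smallest in-degree or out-degree in~$G$.
Complete digraphs show that this cannot be improved for any tree.
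For \emph{oriented graphs}, which have no loops and no pairs of opposite edges, one may hope to save a factor of up to two, since every vertex has at least $2\delta^0(G)$ neighbours.

How much can be saved for a given tree?
Tournaments suggest that the answer depends on the number of leaves.
Havet and Thomass\'e~\cite{HT} proved Rosenfeld's conjecture that, for $k\ge8$, a tournament on $k$ vertices contains all oriented paths on $k$ vertices.
For general trees, Sumner conjectured that $2k-2$ vertices suffice, and K\"uhn, Mycroft and Osthus~\cite{KMO2} proved this for large~$k$.
Havet and Thomass\'e (see~\cite{Havet}) conjectured more precisely that $k+\ell-1$ vertices suffice if the tree has $\ell$ leaves.
Benford and Montgomery~\cite{BM} proved this with $k+\ell+o(k)$ in place of $k+\ell-1$.

For oriented graphs, Stein proposed the following counterpart of Rosenfeld's conjecture.

\begin{conjecture}[Stein~\cite{Stein}]\label{conj:Stein}
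An oriented graph~$G$ with $\delta^0(G)\ge k/2$ contains every oriented path on $k$ vertices.
\end{conjecture}

This was proved by Jackson~\cite{Jackson} for directed paths, by Chen, Hou and Zhou~\cite{CHZ} for paths with two blocks, and recently by Gao and Lo~\cite{GL} for antidirected paths.
A theorem of Kelly~\cite{Kelly} covers hosts on $n$ vertices with $\delta^0(G)\ge 3n/8+o(n)$.

The known results for trees restrict both the tree and the host; see~\cite{survey} for a survey.
Stein and Z\'arate-Guer\'en~\cite{SZ} showed that semidegree $(1+o(1))k/2$ suffices for balanced antidirected trees of small maximum degree, provided that $k$ is linear in~$n$.
Ara\'ujo, Santos and Stein~\cite{ASS} showed that semidegree $3n/8+o(n)$ forces all spanning trees of bounded degree.
The recent proof of the Erd\H{o}s--S\'os conjecture extends to antidirected trees in digraphs and to all oriented trees in Eulerian digraphs~\cite{MV,RS,SSW}.
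However, these extensions need average out-degree greater than $k-2$, so they do not improve the greedy semidegree bound.

Our main result determines asymptotically the semidegree that forces all trees with a given number of vertices and leaves.
It makes no assumption on the order of the host, or on the degrees or the orientation of the tree.

\begin{theorem}\label{thm:leaves}
There is a constant~$C$ such that every oriented graph~$G$ with
\[
\delta^0(G)\ge\frac{k+\ell}{2}+Ck^{39/40}
\]
contains every oriented tree with $k$ vertices and $\ell$ leaves.
\end{theorem}

For dense hosts we can go further and identify the threshold of an individual tree.
The relevant parameter turns out to be the independence number~$\alpha(T)$.
The vertices of an oriented tree~$T$ can be given integer \emph{levels}, uniquely up to a shift, so that $\lev(y)=\lev(x)+1$ for every edge~$xy$.
The \emph{height}~$h(T)$ is the difference between the largest and the smallest level.
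It is at most the diameter of~$T$.

\begin{theorem}\label{thm:alpha}
For every $\eps>0$ there is $C$ such that the following holds.
Let $T$ be an oriented tree with maximum degree $\Delta\ge2$, and let $G$ be an oriented graph on $n\ge h(T)\Delta^C$ vertices.
If $\delta^0(G)\ge\alpha(T)+\eps n$, then $G$ contains~$T$.
\end{theorem}

Theorem~\ref{thm:alpha} applies to almost all orientations of every large tree of bounded degree, and to all orientations of almost every tree.
For example, a uniformly random labelled tree on $k$ vertices typically has maximum degree $O(\log k)$, diameter $k^{1/2+o(1)}$, about $k/e$ leaves and independence number $(0.567\ldots+o(1))k$, see~\cite{Pittel}.
So semidegree $0.684k$ forces all of its orientations in every oriented graph, and semidegree $0.568k$ does so when $n=O(k)$.

Both theorems are tight up to their error terms, by the following construction.

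\begin{proposition}\label{prop:tight}
Every tree~$T$ on $k\ge3$ vertices has an orientation of height at most~$3$ that is missing from some oriented graph~$G$ with $\delta^0(G)=\alpha(T)-1$.
Moreover, whenever $2\le\ell<k$, some tree~$T$ with $k$ vertices and $\ell$ leaves has $\alpha(T)=\lfloor(k+\ell-1)/2\rfloor$.
\end{proposition}

\begin{proof}
Let $I$ be a largest independent set.
Root $T$ at a vertex of~$I$, give the root level~$0$, and assign levels downwards as follows.
A child of a vertex of level $0$ gets level~$1$, and a child of a vertex of level $3$ gets level~$2$.
A child of a vertex of level~$1$ gets level~$0$ if it is in~$I$, and level~$2$ otherwise.
A child of a vertex of level~$2$ gets level~$3$ if it is in~$I$, and level~$1$ otherwise.
Direct each edge towards the higher level.
All vertices of~$I$ have level $0$ or~$3$.

Let $G$ be the blow-up of a directed triangle with parts of size $\alpha(T)-1$.
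In any copy of~$T$, vertices whose levels agree modulo~$3$ lie in the same part.
As no part can hold~$I$, there is no copy.

For the last statement, attach $\ell-1$ leaves to one end of a path on $k-\ell+1$ vertices.
This tree has independence number $\ell-1+\lceil(k-\ell)/2\rceil$.
\end{proof}

\subsection{Notation}

All graphs are finite, and $[s]=\{1,\dots,s\}$.
An edge directed from $u$ to~$v$ is written~$uv$; its \emph{tail} is~$u$ and its \emph{head} is~$v$.
We write $N^+(v)$ and $N^-(v)$ for the out-neighbourhood and in-neighbourhood of~$v$, and $N^\pm(S)=\bigcup_{v\in S}N^\pm(v)$.
Note that $N^\pm(S)$ may meet~$S$.
For a function~$m$ on the vertices, $m(S)=\sum_{v\in S}m(v)$.

In a rooted oriented tree, the words \emph{parent}, \emph{child} and \emph{ancestor} refer to the root and not to the orientation.
A path is \emph{descending} if each vertex is the parent of the next.
A \emph{homomorphism} of oriented graphs maps edges to edges and preserves their directions.

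\subsection{Proof sketch of Theorems~\ref{thm:leaves} and~\ref{thm:alpha}}

Let $G$ be an oriented graph with $\delta^0(G)\ge d$.
We first show that, from any vertex, a short path with $s$ further vertices and any given orientation can be chosen at random so that no vertex is used with probability much above $(s+1)/2d$ (Lemma~\ref{lem:path}).
A tree with $\ell$ leaves splits into $\ell$ descending paths, so these probabilities add up to about $(k+\ell)/2d$.
To keep the paths disjoint, we give the vertices weights and raise the weight of a vertex each time it escapes being chosen.
The weight of each fixed neighbourhood is then a martingale and stays close to~$d$.
Such reweighting is familiar from the semi-random method, in particular from Johansson's colouring procedure (see~\cite{MR}).

The main difficulty is that $G$ may be too large for a union bound over all neighbourhoods.
This is a real obstacle: a walk down a $d$-ary tree may end at a vertex whose out-neighbours are exactly its ancestors.
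We therefore use Lemma~\ref{lem:path} only near a set of size $e^{o(d)}$, and take random greedy steps outside it.
A greedy step may cost one unit of degree, but it also removes one vertex from the total above.
The gain covers the loss if $T$ is rooted at a suitable centroid and different branches do not interfere.
We control the interference by showing that the vertices reached by greedy steps have short descriptions (Claim~\ref{clm:count}), in the spirit of the fingerprints of Kleitman and Winston~\cite{KW}.

For Theorem~\ref{thm:alpha} we use the regularity lemma and map $T$ randomly to the reduced graph~$H$, as in~\cite{KMO1}.
Suppose that $\delta^0(H)\ge D$.
The vertices of~$T$ can be covered by $\alpha(T)$ edges and vertices, so it is enough that a typical edge of~$T$ meets each vertex of~$H$ with probability at most~$1/D$.
We obtain this from $2D$ infinite directed walks which together visit no vertex more than twice in two consecutive steps.
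To switch between these walks we use antidirected walks, as in~\cite{SZ}.
The key step is to find $2D$ walks between which such switches exist (Lemma~\ref{lem:tracks}, proved in Section~\ref{sec:tracks}).

\section{Auxiliary lemmas and proof of Theorem~\ref{thm:leaves}}\label{sec:leaves}

The absence of opposite edges enters both proofs through the next inequality.

\begin{lemma}\label{lem:expand}
Let $m$ be a non-negative function on the vertices of an oriented graph.
Let $S$ be a non-empty set with $m(N^+(v))\ge D$ for all $v\in S$.
Then
\[
m(N^+(S))\ge D+\tfrac12 m(S\cap N^+(S)).
\]
\end{lemma}

\begin{proof}
Let $Z=S\cap N^+(S)$; we may assume that $m(Z)>0$.
As the graph is oriented, $\sum_{v\in Z}m(v)m(N^+(v)\cap Z)\le m(Z)^2/2$.
So some $v\in Z$ has $m(N^+(v)\cap Z)\le m(Z)/2$.
Hence $m(N^+(S)\setminus Z)\ge D-m(Z)/2$.
\end{proof}

Let $G_1,\dots,G_s$ be oriented graphs on a common vertex set~$V$, and let $v_0\in V$.
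In the next two lemmas, a \emph{walk} is a sequence $v_0v_1\dots v_t$ with $t\le s$ and $v_{j-1}v_j\in E(G_j)$ for all $j\in[t]$.
Given $m\colon V\to[0,\infty)$ and $D>0$, we call $(G_1,\dots,G_s,v_0)$ \emph{$(m,D)$-rich} if $m(N^+_{G_{t+1}}(v_t))\ge D$ for every walk $v_0\dots v_t$ with $t<s$.

\begin{lemma}\label{lem:walk}
Let $(G_1,\dots,G_s,v_0)$ be $(m,D)$-rich.
Let $w\colon V\to[0,\infty)$ and $W=\sum_u m(u)w(u)$.
Then some walk $v_0\dots v_s$ satisfies
\[
w(v_1)+\dots+w(v_s)\le\frac{(s+1)W}{2D}.
\]
\end{lemma}

\begin{proof}
The \emph{cost} of a walk $v_0\dots v_j$ is $w(v_1)+\dots+w(v_j)$.
Let $F_j(u)$ be the least cost of such a walk with $v_j=u$, or $\infty$ if there is none, and let $c_j=\min_uF_j(u)$.
Thus $0=c_0\le c_1\le\dots\le c_s<\infty$.
Set $g_0=0$ and, for $j\in[s]$,
\[
g_j(u)=\max\{0,\,c_j-F_j(u)+w(u)\}.
\]
Then $0\le g_j\le w$.
Let $\Gamma_j=\sum_um(u)g_j(u)$.

Fix $j<s$.
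For $\tau\in[c_j,c_{j+1})$, let
\[
S_\tau=\{u\colon F_j(u)\le\tau\}
\qquad\text{and}\qquad
N_\tau=N^+_{G_{j+1}}(S_\tau)=\{u\colon F_{j+1}(u)-w(u)\le\tau\}.
\]
By Lemma~\ref{lem:expand},
\begin{equation}\label{eqn:tau}
m(N_\tau)\ge D+\tfrac12m(S_\tau\cap N_\tau).
\end{equation}
Since $F_{j+1}(u)-w(u)\ge c_j$, the set of~$\tau$ with $u\in N_\tau$ has length $g_{j+1}(u)$.
The set of~$\tau$ with $u\in S_\tau\cap N_\tau$ has length at least $g_{j+1}(u)+g_j(u)-w(u)$.
Indeed, this is trivial if $g_j(u)=0$.
Otherwise $F_j(u)=c_j+w(u)-g_j(u)$, so $u\notin S_\tau$ only on a set of length at most $w(u)-g_j(u)$.
Integrating~\eqref{eqn:tau} therefore gives
\[
\Gamma_{j+1}\ge D(c_{j+1}-c_j)+\tfrac12(\Gamma_{j+1}+\Gamma_j-W),
\]
that is, $2D(c_{j+1}-c_j)\le W+\Gamma_{j+1}-\Gamma_j$.
Summing over~$j$, we obtain $2Dc_s\le sW+\Gamma_s\le(s+1)W$.
\end{proof}

\begin{lemma}\label{lem:path}
Let $m\colon V\to[0,M]$ and $D>0$, and let $(G_1,\dots,G_s,v_0)$ be $(m,D+sM)$-rich.
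Then there is a random walk $v_0\dots v_s$ with $v_1,\dots,v_s$ distinct such that, for all $u\in V$,
\[
\Prob\bigl(u\in\{v_1,\dots,v_s\}\bigr)\le\frac{s+1}{2D}\,m(u).
\]
\end{lemma}

\begin{proof}
Delete all edges whose head has weight~$0$.
By the minimax theorem, it suffices to find, for each $w\colon V\to[0,\infty)$ with $\sum_um(u)w(u)=1$, a walk of cost at most $(s+1)/2D$ with $v_1,\dots,v_s$ distinct.

Set $\Phi_s=0$ and proceed for $j=s,\dots,1$ as follows.
For each last vertex~$v$ of a walk with $j-1$ steps, order $N^+_{G_j}(v)$ by increasing value of $w+\Phi_j$, and call the edges of~$G_j$ from $v$ to the first $s$ vertices \emph{cheap}.
Let $\Phi_{j-1}(v)$ be the least value of $w+\Phi_j$ on the remaining vertices.

Deleting the cheap edges leaves an $(m,D)$-rich system, in which the least cost of a walk with $s$ steps is $\Phi_0(v_0)$.
So $\Phi_0(v_0)\le(s+1)/2D$ by Lemma~\ref{lem:walk}.
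Now build a walk from cheap edges.
There are $s$ choices at each step, so we can keep $v_1,\dots,v_s$ distinct.
Each step satisfies $w(v_j)+\Phi_j(v_j)\le\Phi_{j-1}(v_{j-1})$, so the cost is at most $\Phi_0(v_0)$.
\end{proof}

We now prove our main result.

\begin{proof}[Proof of Theorem~\ref{thm:leaves}]
Let $T$ be the tree, let $C$ be large, and let $d=\lceil(k+\ell)/2+Ck^{39/40}\rceil$.
If $d\ge k$, then we embed $T$ greedily.
So we may assume that $k/2\le d<k$, and hence that $d$ is large.
Set
\[
\eta=d^{-1/40},\qquad L=\lceil\eta^{-1}\rceil,\qquad P=\lceil\eta^{-4}\rceil,\qquad J=\lceil7\eta^{-2}\rceil,\qquad I=3J(P+1).
\]
Note that $(k+\ell)/2\le(1-51\eta)d$.

\medskip\noindent\textbf{Splitting the tree.}
Give each leaf of~$T$ mass~$2$ and every other vertex mass~$1$.
Root $T$ at a vertex~$x^*$ such that each component of $T-x^*$ has mass at most $(k+\ell)/2$.
By repeatedly merging the two lightest, we can arrange the components into forests $T_1,T_2,T_3$, possibly empty, each of mass at most $(k+\ell)/2$.

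Partition each~$T_g$ into descending paths, each ending at a leaf of~$T$.
Cut each path, with $t$ vertices say, into at most $1+\eta t$ \emph{segments} of at most $L$ vertices.
Let $W_g$ be the number of vertices plus the number of segments in~$T_g$.
Then $W_g$ is at most $1+\eta$ times the mass of~$T_g$, so
\begin{equation}\label{eqn:W}
W_g\le(1-50\eta)d\qquad\text{and}\qquad W_1+W_2+W_3\le2(1-50\eta)d.
\end{equation}

For each $v\in V(G)$, fix subsets of $N^+(v)$ and $N^-(v)$ of size exactly~$d$, called the \emph{lists} of~$v$.
For $x\in V(T)\setminus\{x^*\}$, let $N_x(v)$ be the first list if the edge between $x$ and its parent has head~$x$, and the second list otherwise.
For every pair $(x,v)$, independently, choose a uniformly random ordering of~$N_x(v)$.

\medskip\noindent\textbf{The sets $Y_i$.}
We define sets $Y_0\subseteq Y_1\subseteq\dots\subseteq Y_I\subseteq V(G)$, which will not depend on the outcome of the random orderings.
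Let $Y_0=\{v^*\}$ for any vertex~$v^*$.
Suppose that $Y_0,\dots,Y_i$ are defined, and let $g\in[3]$.
A \emph{$(g,i)$-trace} consists of
\begin{itemize}[noitemsep]
\item a descending path $x_0\dots x_t$ in~$T$, where $t\ge0$ and $x_1,\dots,x_t\in V(T_g)$;
\item vertices $v_0\in Y_i$ and $v_q\in N_{x_q}(v_{q-1})$ for $q\in[t]$;
\item indices $0\le j_1\le\dots\le j_t\le i$;
\item a set $A\subseteq[t]$ of at most $2\sqrt d$ \emph{marked} steps.
\end{itemize}
These must satisfy the following condition, where $B_q=\bigcup_{p\in A,\,p\le q}N_{x_p}(v_{p-1})$.
Apart from at most $\eta^{-3}\sqrt d$ \emph{exceptional} steps, every $q\in[t]$ satisfies
\begin{equation}\label{eqn:regular}
v_q\in B_q,\quad\text{or $v_q$ is the first vertex of }N_{x_q}(v_{q-1})\setminus(Y_{j_q}\cup B_q).
\end{equation}
Let $K_{g,i}$ consist of the last vertices~$v_t$ of all $(g,i)$-traces, together with the members of their lists.
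This is a random set that depends only on the orderings of the lists $N_x(v)$ with $x\in V(T_g)$.
Let $Y_{i+1}$ consist of all vertices that can be reached from~$Y_i$ in at most $L$ steps along lists, and all vertices~$u$ with $\Prob(u\in K_{g,i})\ge d^{-2}$ for some~$g$.

\begin{claim}\label{clm:count}
For every outcome of the orderings, all the sets $Y_i$ and $K_{g,i}$ have size $\exp(O(d^{3/4}))$.
\end{claim}

\begin{proofclaim}
Given a $(g,i)$-trace, record $x_0$, $x_t$, $v_0$, the indices $j_q$ and the set~$A$.
Record each exceptional step~$q$ and the rank of $v_q$ in~$N_{x_q}(v_{q-1})$.
Finally, for each $p\in A\cup\{t+1\}$, record the largest $q\in[p-1]$ with $v_q\in B_q$, if there is one, and the rank of $v_q$ in~$B_q$ under a fixed ordering of~$V(G)$.

The record determines $v_{p-1}$ for all $p\in A\cup\{t+1\}$, by induction on~$p$.
Indeed, the earlier marked steps determine $B_q$ for all $q<p$.
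So we know the last vertex $v_q\in B_q$ with $q<p$; if there is none, we start from~$v_0$.
Each later vertex up to~$v_{p-1}$ is then given by its recorded rank or by the second alternative in~\eqref{eqn:regular}.
In particular, the record determines~$v_t$.

There are at most $(k+1)^{I+1}$ choices for the indices.
Apart from these and~$v_0$, a record consists of $O(\eta^{-3}\sqrt d)$ items, each with at most $d^2$ possible values.
Hence $|K_{g,i}|\le|Y_i|\exp(\eta^{-4}\sqrt d)$.
It follows that
\[
|Y_{i+1}|\le(2d+1)^L|Y_i|+3d^2|Y_i|\exp(\eta^{-4}\sqrt d)\le|Y_i|\exp(2\eta^{-4}\sqrt d).
\]
As $I=O(\eta^{-6})$ and $\eta^{-10}\sqrt d=d^{3/4}$, the claim follows.
\end{proofclaim}

\noindent\textbf{The embedding procedure.}
Map $x^*$ to~$v^*$.
We maintain weights $m\colon V(G)\to[0,\infty)$, starting with $m(v^*)=0$ and $m(u)=1$ for all other~$u$.
We embed $T_1$, $T_2$ and~$T_3$ in turn.
Before starting~$T_g$, choose $b=b_g$ among the numbers $q(P+1)$ with $(3-g)J\le q<(4-g)J$ so as to minimise
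\begin{equation}\label{eqn:light}
\sum_{u\in Y_{b+P+1}\setminus Y_b}|m(u)-1|.
\end{equation}
Thus $b_g+P+1\le b_{g'}$ whenever $g'<g$.
We embed $T_g$ one segment at a time, with parents before children.

Let $x$ be the next vertex and let $v$ be the image of its parent.
Suppose that $t$ vertices of~$T_g$ have been embedded, and define the \emph{current index} to be $j=b+\lfloor t/(\eta^4d)\rfloor$.
As $t<d$, we have $b\le j<b+P$.
Let $d'=(1-10\eta)d$.
There are two kinds of step.

\emph{Greedy step.}
If $N_x(v)\setminus Y_j$ has at least $\eta^2d$ unused vertices, then map $x$ to the first of them and call this vertex a \emph{stray}.
The weights do not change.

\emph{Weighted step.}
Otherwise, let $x=x_1,\dots,x_s$ be the remaining vertices of the segment, and let $a$ be the number of strays used so far for~$T_g$.
Let $m'$ be zero on all strays and equal to~$m$ elsewhere, so that $m'$ vanishes on all used vertices.
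Let $G_1$ consist of the edges from $v$ to $N_x(v)\cap Y_j$.
For $2\le q\le s$, let $G_q$ consist of the edges from $u$ to $N_{x_q}(u)$, for all $u\in V(G)$.
Each $G_q$ is a subgraph of~$G$ or of its reverse, so it is oriented.
If $(G_1,\dots,G_s,v)$ is not $(m',d'-a+s/\eta)$-rich, then \emph{abort}.
If it is, apply Lemma~\ref{lem:path} with $M=1/\eta$ (justified in Claim~\ref{clm:weights}), and map $x_1,\dots,x_s$ to the resulting vertices $v_1,\dots,v_s$, using fresh randomness.
The probability~$p(u)$ that $u$ is chosen satisfies
\[
p(u)\le\rho\,m'(u),\qquad\text{where}\qquad\rho=\frac{s+1}{2(d'-a)}.
\]
Replace $m(u)$ by~$0$ if $u$ is chosen, and by $m(u)/(1-p(u))$ if it is not.

If the procedure does not abort, then it produces a copy of~$T$.
By~\eqref{eqn:W}, we always have $d'-a\ge40\eta d$, and so
\begin{equation}\label{eqn:rho}
\rho\le\frac{s}{40\eta d}.
\end{equation}

\begin{claim}\label{clm:weights}
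The following statements hold throughout the procedure:
\begin{enumerate}[label={\rm(\alph*)},noitemsep]
\item\label{itm:max} $m(u)\le1/\eta$ for all~$u$;
\item\label{itm:change} a weighted step changes the weights by at most $3s/\eta$ in total absolute value;
\item\label{itm:light} when $b$ is chosen, the sum~\eqref{eqn:light} is at most $\eta d$.
\end{enumerate}
\end{claim}

\begin{proofclaim}
As long as \ref{itm:max} holds, \eqref{eqn:rho} gives $p(u)\le1/2$.
If $m(u)>0$ and $u$ is not chosen, then a weighted step decreases $1/m(u)$ by $p(u)/m(u)\le\rho$.
Consider any time at which $a$ strays have been used for~$T_g$.
Each segment has at most one weighted step, so the values of $s+1$ so far in~$T_g$ sum to at most $W_g-a$.
Therefore the values of~$\rho$ so far in~$T_g$ sum to at most
\[
\frac{W_g-a}{2(d'-a)}\le\frac{W_g}{2d'},
\]
where we used $W_g\le d'$.
By~\eqref{eqn:W}, the sum over all three forests is at most $1-\eta$.
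So $1/m(u)$ never drops below~$\eta$, which proves~\ref{itm:max}.

In a weighted step the chosen vertices lose at most $s/\eta$.
The others gain at most $\sum_u2p(u)/\eta=2s/\eta$.
This proves~\ref{itm:change}.
Consequently $\sum_u|m(u)-1|\le1+3k/\eta\le7d/\eta$ at all times.
The $J$ possible sets in~\eqref{eqn:light} are disjoint, so \ref{itm:light} follows.
\end{proofclaim}

Write $K_g=K_{g,b_g+P}$.

\begin{claim}\label{clm:events}
With probability $1-o(1)$, the following statements hold until the procedure ends or aborts:
\begin{enumerate}[label={\rm(\alph*)},noitemsep]
\item\label{itm:trace} every stray used for~$T_g$ lies in~$K_g$, and so do the members of its lists;
\item\label{itm:far} when $T_g$ is started, $K_g\setminus Y_{b_g+P+1}$ contains no stray, and the sum of $|m(u)-1|$ over this set is at most~$1$;
\item\label{itm:mart} each list of each vertex in $\bigcup_{g,i}K_{g,i}$ has weight at least $(1-\eta)d$ under~$m$.
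\end{enumerate}
\end{claim}

\begin{proofclaim}
Consider a greedy step that embeds a vertex $x_t$ of~$T_g$.
Let $x_0\dots x_t$ be the descending path from its nearest ancestor that was not embedded greedily.
Let $v_0,\dots,v_t$ be the images, and let $j_q$ be the current index when $x_q$ was embedded.
A weighted step with current index~$j$ only uses vertices of~$Y_{j+1}$, so $v_0\in Y_{b+P}$.
Starting from $B_0=\emptyset$, mark step~$q$ if $N_{x_q}(v_{q-1})\setminus B_{q-1}$ contained more than $\sqrt d$ used vertices just before $x_q$ was embedded.
Each marked step adds more than $\sqrt d$ used vertices to~$B_q$, so at most $k/\sqrt d\le2\sqrt d$ steps are marked.

Whether or not step~$t$ is marked, $N_{x_t}(v_{t-1})\setminus B_t$ contains at most $\sqrt d$ used vertices.
If \eqref{eqn:regular} fails at step~$t$, then one of these precedes all of the at least $\eta^2d$ unused vertices in $N_{x_t}(v_{t-1})\setminus Y_{j_t}$.
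The ordering of this list is independent of the previous steps of the procedure, so this has conditional probability at most $\eta^{-2}d^{-1/2}$.
By Markov's inequality, with probability $1-O(\eta)$ it happens in at most $\eta^{-3}\sqrt d$ greedy steps altogether.
In that case every stray used for~$T_g$ is the last vertex of a $(g,b_g+P)$-trace, which gives~\ref{itm:trace}.

The state of the procedure when $T_g$ is started, including~$b_g$, is independent of the orderings that define the sets~$K_{g,i}$.
Given this state, each $u\notin Y_{b_g+P+1}$ lies in~$K_g$ with probability less than~$d^{-2}$.
There are at most $2d$ strays, and $\sum_u|m(u)-1|\le7d/\eta$.
So \ref{itm:far} follows from Markov's inequality.

For \ref{itm:mart}, condition on all the orderings, so that the sets $K_{g,i}$ are fixed.
Each weight~$m(u)$ is a martingale.
Hence the weight of a fixed list is a martingale that starts at $d-1$ or~$d$.
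It takes at most $2d$ steps, each of size at most $4\eta^{-2}$ by Claim~\ref{clm:weights}\ref{itm:change}.
By Azuma's inequality, it ever falls below $(1-\eta)d$ with probability $\exp(-\Omega(\eta^6d))=\exp(-\Omega(d^{17/20}))$.
A union bound, using Claim~\ref{clm:count}, completes the proof.
\end{proofclaim}

It remains to show that the procedure does not abort when the statements of Claim~\ref{clm:events} hold.
Consider a weighted step for~$T_g$, with $b$, $j$, $v$, $s$ and~$a$ as above.

We first bound the total weight of the strays in~$K_g$.
Strays used for earlier forests lie outside $Y_{b+P+1}$, so they are not in~$K_g$ by Claim~\ref{clm:events}\ref{itm:far}.
The $a$ strays used for~$T_g$ lie in $K_g\setminus Y_b$.
Let $m_0$ be the weights when $T_g$ was started.
By Claims~\ref{clm:weights}\ref{itm:light} and~\ref{clm:events}\ref{itm:far}, these strays have total weight at most $a+\eta d+1$ under~$m_0$.

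Let $u$ be one of them, chosen when the current index was~$j'$, so $u\notin Y_{j'}$.
Weighted steps with a smaller current index only change weights in~$Y_{j'}$, and the weight of~$u$ does not change once $u$ is a stray.
So $m(u)$ has been changed during~$T_g$ only by earlier steps with current index~$j'$.
These embed at most $\eta^4d$ vertices.
By~\eqref{eqn:rho} and Claim~\ref{clm:weights}\ref{itm:max},
\[
m(u)-m_0(u)=m(u)m_0(u)\Bigl(\frac1{m_0(u)}-\frac1{m(u)}\Bigr)\le\eta^{-2}\cdot\frac{\eta^4d}{40\eta d}=\frac{\eta}{40}.
\]
Therefore the strays in~$K_g$ have total weight at most $a+2\eta d$ under~$m$.

Every vertex on a walk in $(G_1,\dots,G_s,v)$ lies in~$Y_{b+P}$, except that $v$ may be a stray used for~$T_g$.
In either case the vertex and its lists lie in~$K_g$.
By Claim~\ref{clm:events}\ref{itm:mart}, each of these lists has weight at least $(1-3\eta)d-a$ under~$m'$.
Restricting $N_x(v)$ to~$Y_j$ removes fewer than $\eta^2d$ unused vertices, whose total weight is at most~$\eta d$.
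Since $(1-4\eta)d-a\ge d'-a+s/\eta$, the procedure does not abort.
\end{proof}

\section{Auxiliary lemmas and proof of Theorem~\ref{thm:alpha}}\label{sec:alpha}

Let $H$ be an oriented graph and let $D$ be a positive integer.
If $H$ has minimum out-degree at least~$D$, then Lemma~\ref{lem:expand} with $m=1$ gives
\begin{equation}\label{eqn:expand}
|N^+(S)|+|N^+(S)\setminus S|\ge2D\qquad\text{for all non-empty }S\subseteq V(H).
\end{equation}

We describe a family of disjoint directed cycles by a \emph{packing} $(U,\phi)$.
Here $\phi$ is a permutation of~$V(H)$ such that $u\phi(u)\in E(H)$ for $u\in U$ and $\phi(u)=u$ for $u\notin U$.
Its \emph{size} is~$|U|$.
Its \emph{exchange digraph} has an edge $vv'$, possibly a loop, whenever $\phi(v')\in N^+(v)$.
Suppose that a directed cycle of the exchange digraph contains a vertex outside~$U$.
Replacing $\phi(v)$ by $\phi(v')$ for each edge~$vv'$ of this cycle gives a larger packing, whose new edges have their tails on the cycle.

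The next lemma may well be known; systems of cycles also appear in the recent proof of Thomass\'e's conjecture on directed paths~\cite{Thomasse}.

\begin{lemma}\label{lem:packing}
If $H$ has minimum out-degree at least~$D$, then it has a packing $(U,\phi)$ such that $|U|\ge2D$ and $N^+(u)\subseteq U$ for some~$u$.
\end{lemma}

\begin{proof}
Take a largest packing, and let $K$ be a strong component of its exchange digraph with no edge leaving it.
Every vertex of~$K$ lies on a cycle of the exchange digraph, so $K\subseteq U$ by maximality.
Also $N^+(K)=\phi(K)\subseteq U$.
By~\eqref{eqn:expand}, $|U|\ge|K|+|\phi(K)\setminus K|\ge2D$.
\end{proof}

Consider $2D$ directed walks $z^1,\dots,z^{2D}$ in~$H$, where $z^i_t$ denotes the vertex of~$z^i$ at time~$t$.
We call them \emph{balanced at~$t$} if no vertex occurs more than twice among the $4D$ entries $z^i_t$ and~$z^i_{t+1}$.

\begin{lemma}\label{lem:rays}
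If $H$ has minimum out-degree at least~$D$, then there is $R$ such that every vertex is the start, at time~$0$, of $2D$ infinite directed walks that are balanced at all $t\ge R$.
\end{lemma}

\begin{proof}
From a given vertex~$v$ we can reach a strong component~$H'$ with no edge leaving it.
Apply Lemma~\ref{lem:packing} to~$H'$ to obtain $(U,\phi)$.
Let $\pi$ be the greatest common divisor of the cycle lengths in~$H'$.
Then $H'$ has $\pi$ cyclically ordered parts, with every edge going from one part to the next.
For every large~$R$, there is a part all of whose vertices can be reached from~$v$ in exactly $R$ steps.

If $\pi=1$, send the walks to $2D$ distinct vertices of~$U$ at time~$R$.
Suppose that $\pi\ge2$.
Some part contains $D$ vertices of~$U$, since $N^+(u)\subseteq U$ for some~$u$.
Applying~$\phi$ shows that every part does.
So we can send two walks to each of $D$ vertices of~$U$ in one part at time~$R$.
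In both cases, let the walks follow~$\phi$ from then on.
\end{proof}

A \emph{track} is a directed walk $(z_t)_{t\in\mathbb Z}$.
Consider the equivalence relation on~$E(H)$ generated by having the same head or the same tail.
We call its classes \emph{edge classes}.
The following lemma is the heart of the proof, and we defer it to Section~\ref{sec:tracks}.

\begin{lemma}\label{lem:tracks}
If $\delta^0(H)\ge D$, then $H$ has a directed cycle with the following property.
For each edge~$e$ of the cycle, there are $2D$ tracks, balanced at every time, such that all the edges $z^i_0z^i_1$ lie in the edge class of~$e$.
\end{lemma}

We use it to spread a tree over~$H$.

\begin{lemma}\label{lem:hom}
Let $\delta^0(H)\ge D$ and $\gamma>0$.
There is $C$ such that the following holds.
Let $T$ be a rooted oriented tree on at most $n$ vertices with maximum degree $\Delta\ge2$ and $h(T)\Delta^C\le n$.
Then there is a homomorphism $f\colon T\to H$ such that
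\begin{enumerate}[label={\rm(\alph*)},noitemsep]
\item\label{itm:load} $|f^{-1}(v)|\le\alpha(T)/D+\gamma n$ for all $v\in V(H)$;
\item\label{itm:children} vertices with the same parent and the same level have the same image.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ satisfy Lemma~\ref{lem:rays} for both $H$ and its reverse, and let $r=2|E(H)|$.
Choose $N$, then~$L$, then $1/\beta$ and finally~$C$ to be large integers.
Let $(c_t)_{t\in\mathbb Z}$ be a track that winds round the cycle from Lemma~\ref{lem:tracks}.
We call it the \emph{home track}.

We first build routes from the home track to balanced tracks.
Fix $t\in\mathbb Z$.
Apply Lemma~\ref{lem:tracks} to $e=c_tc_{t+1}$, and shift time so that the edges $z^i_tz^i_{t+1}$ lie in the class of~$e$.
For each $i\in[2D]$, choose edges $e=e_0,e_1,\dots,e_r=z^i_tz^i_{t+1}$, with repetitions allowed, such that $e_{q-1}$ and~$e_q$ have the same head for odd~$q$ and the same tail for even~$q$.
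A \emph{label} is a pair $(i,i')\in[2D]^2$.
For each label we define a track for every \emph{stage} $q\in\{0,\dots,r\}$, which uses $e_q$ from time~$t$ to time~$t+1$.
For $q=r$ it is~$z^i$.
For $q<r$ it continues from the head of~$e_q$ along the $i'$th walk of Lemma~\ref{lem:rays}, and backwards from the tail of~$e_q$ along the $i'$th walk given by that lemma for the reverse of~$H$.
If the label is uniformly random, then the track~$z$ of stage~$q$ satisfies
\begin{equation}\label{eqn:balanced}
\Prob(z_\tau=v)+\Prob(z_{\tau\pm1}=v)\le1/D\qquad\text{for all }v\in V(H),
\end{equation}
provided that $q=r$ or $|\tau-t|>R+1$.

Next we split~$T$.
Choose a set~$X$ of at most $2/\beta+2$ vertices that contains the root, is closed under taking nearest common ancestors, and leaves components of order at most $\beta n$ in $T-X$.
Each component has a parent in~$X$ and at most one child in~$X$.
If it has such a child, then its \emph{spine} is the path from the parent of the component to the parent of that child.
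A \emph{$t$-edge} of~$T$ is an edge between levels $t$ and~$t+1$.

We give each vertex~$x$ a track~$z^x$, working down from the root, and set $f(x)=z^x_{\lev(x)}$.
For each child~$y$ of~$x$, the tracks $z^x$ and~$z^y$ will agree at time $\lev(y)$.
Then $f$ is a homomorphism satisfying~\ref{itm:children}.
Each vertex is either \emph{at home}, in which case it has the home track, or in a \emph{$t$-phase} for some~$t$.
Each phase has an independent, uniformly random label.
A vertex in a phase has a stage, and its track is the one for this~$t$, label and stage.

The vertices of~$X$ are at home.
Any other vertex~$y$ inherits the state of its parent~$x$, with the following exceptions.
Suppose that $x$ and~$y$ are joined by a $t$-edge.
\begin{itemize}
\item If $x$ is at home, then with probability~$1/N$ this edge \emph{starts} a $t$-phase, and $y$ is at stage~$0$.
If $y$ lies on a spine, we allow this only when at least $N+2r$ further $t$-edges lie on the spine.
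In that case we choose the \emph{return edge} of the phase uniformly from the first $N$ of the last $N+2r$ of them.
\item If $x$ is in a $t$-phase, and the edge is the return edge or a later edge of the spine, then we retreat.
That is, $y$ is at home if $x$ is at stage~$0$, and otherwise the stage drops by one if the two tracks agree at time $\lev(y)$ by the parity rule for $e_0,\dots,e_r$.
\item If $x$ is in a $t$-phase and we do not retreat, then the stage rises by one if it is below~$r$ and the same parity rule allows this.
\end{itemize}
Along a descending path, successive $t$-edges end alternately at levels $t$ and~$t+1$.
So of any two successive $t$-edges, one permits the desired change of stage.
In particular, a phase started on a spine has ended by the last $t$-edge of that spine.
Hence the parent of every non-root vertex of~$X$ is at home, as required.
Note also that the phases and stages do not depend on the labels.

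Call a vertex~$x$ \emph{good} if it is in a $t$-phase and either it is at stage~$r$ or $|\lev(x)-t|>R+1$.

\begin{claim}\label{clm:good}
The expected number of vertices that are not good is at most $\gamma n/4$.
\end{claim}

\begin{proofclaim}
Suppose that $x$ is in a $t$-phase but is not good.
There are $2R+3$ possibilities for~$t$.
Since $x$ is not at stage~$r$, one of the last $4r$ $t$-edges on the path from the root to~$x$ is the starting edge or the return edge of the phase.
Each spine has at most one $t$-phase, so a given edge plays each of these roles with probability at most~$1/N$.
Thus this case has probability at most $8r(2R+3)/N\le\gamma/10$.

It remains to count the vertices at home.
Fix a spine and an integer~$t$, and ignore the last $N+2r$ $t$-edges of the spine.
Each other $t$-edge that leads to a vertex at home is a failed attempt to start a $t$-phase, and no such edge follows a successful attempt.
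The expected number of failed attempts is at most~$N$.
So the expected number of vertices at home in $X$ or on spines is at most $|X|(2N+2r+1)h(T)$.

Now let $x$ be any other vertex, and let $x'$ be its nearest ancestor in $X$ or on a spine.
If $x$ is at home, then so is the whole path from $x'$ to~$x$.
If this path has length more than~$L$, this has probability at most $(1-1/N)^L\le\gamma/10$.
Each $x'$ has at most $\Delta^{L+1}$ descendants within distance~$L$, counting itself.
So the remaining vertices at home number at most
\[
|X|(2N+2r+1)h(T)\Delta^{L+1}\le\gamma n/20
\]
in expectation, by the choice of~$C$.
\end{proofclaim}

By K\H{o}nig's theorem, $V(T)$ can be partitioned into $\alpha(T)$ sets, each consisting of a vertex~$x$ and at most one of its children.
Fix $v\in V(H)$ and condition on everything except the labels.
If $x$ is good, then by~\eqref{eqn:balanced} its set contributes at most $1/D$ to the expectation of~$|f^{-1}(v)|$.
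Otherwise it contributes at most~$2$.
By Claim~\ref{clm:good}, we have $\mathbb E|f^{-1}(v)|\le\alpha(T)/D+\gamma n/2$.

The components of $T-X$ are mapped independently, so the variance of $|f^{-1}(v)|$ is at most $\beta n^2$.
By Chebyshev's inequality, \ref{itm:load} fails with probability at most $4\beta|V(H)|/\gamma^2<1$.
\end{proof}

A bipartite graph with parts $A$ and~$B$ is \emph{$\xi$-regular} if the density between any subsets of sizes at least $\xi|A|$ and $\xi|B|$ differs from its own density by less than~$\xi$.
We need the regularity lemma for digraphs of Alon and Shapira~\cite{AS}, in a form with an oriented reduced graph.

\begin{lemma}[Kelly, K\"uhn and Osthus~\cite{KKO}]\label{lem:regularity}
For all $\xi,\theta\in(0,1)$ there is $n_0$ such that the following holds for every oriented graph~$G$ on $n\ge n_0$ vertices.
There are an oriented graph~$H$ on $[t]$, where $t\le n_0$, and disjoint sets $V_1,\dots,V_t\subseteq V(G)$ of equal size at least $(1-\xi)n/t$, such that
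\begin{enumerate}[label={\rm(\alph*)},noitemsep]
\item $\delta^0(H)\ge(\delta^0(G)/n-\theta-4\xi)t$;
\item for each $ij\in E(H)$, some of the edges of~$G$ from $V_i$ to~$V_j$ form a $\xi$-regular bipartite graph with parts $V_i$ and~$V_j$ and density at least~$\theta$.
\end{enumerate}
\end{lemma}

The rest of the proof is a standard embedding argument.

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
Write $\alpha=\alpha(T)$.
We have $\alpha+\eps n\le\delta^0(G)\le n/2$, so $|V(T)|\le2\alpha\le n$.
Also $n\ge\Delta^C\ge2^C$, so we may assume that $n$ is large and $\Delta\le\sqrt n$.
Apply Lemma~\ref{lem:regularity} with $\theta=\eps/10$ and $\xi=\eps^2/1000$, and let $n'=|V_1|$.
Then $D=\delta^0(H)\ge(\alpha/n+\eps/2)t$.

Root $T$ anywhere and apply Lemma~\ref{lem:hom} with $\gamma=\eps/(4t)$.
As $t\le n_0$, the required value of~$C$ is bounded in terms of~$\eps$.
We obtain~$f$ such that, for all $i\in[t]$,
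\[
|f^{-1}(i)|\le\Bigl(\frac{\alpha}{\alpha+\eps n/2}+\frac\eps4\Bigr)\frac nt\le\Bigl(1-\frac{3\eps}4\Bigr)\frac nt\le\Bigl(1-\frac\eps2\Bigr)n'.
\]

Reserve a set $V_i'\subseteq V_i$ of size $\lfloor\eps n'/4\rfloor$ for each~$i$.
Choose at most $n/(\xi n')$ vertices of~$T$ whose removal leaves components of order at most $\xi n'$, and cut the edges between these vertices and their children.
This splits $T$ into at most $2\xi n'$ \emph{pieces}, each of order at most $2\xi n'$.
We embed the pieces one at a time, with parents before children.
The \emph{target} of a vertex~$x$ is $V'_{f(x)}$ if $x$ is the first vertex of its piece.
Otherwise it is the set of vertices of $V_{f(x)}\setminus V'_{f(x)}$ that are unused when the piece is started.
Every target has size at least $\eps n'/5$, and at most $2\xi n'$ vertices of the target of~$x$ are in use when $x$ is embedded.

We embed each~$x$ in its target, so that its image has at least $\eps^2n'/100$ neighbours, in the correct direction, in the target of each child.
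By Lemma~\ref{lem:hom}\ref{itm:children} these are at most two conditions, so by regularity they exclude at most $2\xi n'$ vertices.
The image of the parent of~$x$, if any, leaves at least $\eps^2n'/100>4\xi n'$ candidates.
Hence a suitable image always exists.
\end{proof}

\section{Proof of Lemma~\ref{lem:tracks}}\label{sec:tracks}

We think of the tracks as $2D$ tokens that all move along edges at each step.
Suppose that we place two tokens on each of $D$ vertices.
They can be moved to a disjoint set of $D$ vertices unless the first set contains a directed cycle.
To deal with such cycles, we choose a suitable packing in advance and keep exactly one token on each of its vertices at all times.

\begin{proof}[Proof of Lemma~\ref{lem:tracks}]
Let $(U,\phi)$ be a largest packing whose edges $u\phi(u)$, $u\in U$, all lie in one edge class.
If $U\ne\emptyset$, we take one of its cycles.
Otherwise we take any directed cycle of~$H$.
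Let $e$ be an edge of the chosen cycle and let $\mathcal E$ be its edge class.
Note that $\mathcal E$ contains every edge with its head or tail in~$U$.

If $|U|\ge2D$, then we start tracks at $2D$ distinct vertices of~$U$ and let them follow~$\phi$.
So assume that $|U|<2D$.
A \emph{configuration} is a function $\mu\colon V(H)\to\{0,1,2\}$ with $\mu(V(H))=2D$ and $\mu(u)=1$ for all $u\in U$.
We view $\mu(v)$ as the number of tokens on~$v$.

\begin{claim}\label{clm:move}
The tokens of any configuration~$\mu$ can each be moved to an out-neighbour so as to form a configuration~$\mu'$ with $\mu+\mu'\le2$.
\end{claim}

\begin{proofclaim}
Give each vertex~$v$ exactly $2-\mu(v)$ places, and join each token to the places at its out-neighbours.
The map~$\phi$ matches the tokens on~$U$ to the places on~$U$.
Enlarging a matching along augmenting paths keeps all occupied places occupied.
So it is enough to show that some matching covers all tokens.
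By Hall's theorem, we need
\begin{equation}\label{eqn:Hall}
\mu(S)+\mu(N)\le2|N|
\end{equation}
for every non-empty $S\subseteq V(H)$, where $N=N^+(S)$.
Different edge classes have disjoint sets of heads.
So we may assume that all edges with tail in~$S$ lie in one edge class.

Let $Z=(S\cap N)\setminus U$.
There are $2D-|U|$ tokens outside~$U$, so
\[
\mu(S)+\mu(N)\le|S\cap U|+|N\cap U|+(2D-|U|)+2|Z|.
\]
Also $|N|=|N\cap U|+|Z|+|N\setminus(S\cup U)|$.
Since $\phi(S\cap U)\subseteq N\cap U$, we have $|N\cap U|-|S\cap U|=|(N\cap U)\setminus\phi(S)|$.
Therefore \eqref{eqn:Hall} follows if
\[
\psi(S):=2|N\setminus(S\cup U)|+|(N\cap U)\setminus\phi(S)|+|U|\ge2D.
\]

First suppose that $Z=\emptyset$.
Then, by~\eqref{eqn:expand},
\[
\psi(S)=2|N\setminus U|+|N\cap U|+|U\setminus S|\ge|N|+|N\setminus S|\ge2D.
\]

Next suppose that $Z\ne\emptyset$ and that the edges with tail in~$S$ are not in~$\mathcal E$.
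Then $S$ and~$N$ are disjoint from~$U$, so $\psi(S)=2|N\setminus S|+|U|$.
We may assume that $|N\setminus S|<D$.
The graph $H[Z]$ has minimum out-degree at least $D-|N\setminus S|$, and its edges lie in one edge class of~$H$.
By Lemma~\ref{lem:packing} and the maximality of~$|U|$, we have $|U|\ge2(D-|N\setminus S|)$, as required.

Finally, suppose that $Z\ne\emptyset$ and that the edges with tail in~$S$ are in~$\mathcal E$.
Restrict the exchange digraph of $(U,\phi)$ to $Z\cup(S\cap U)$.
A cycle through a vertex of~$Z$ would give a larger packing with all its edges in~$\mathcal E$, so there is no such cycle.
Hence there is $z\in Z$ from which no walk of positive length leads to~$Z$.
Let $S'$ consist of $z$ and all vertices that it can reach in the restricted digraph, and let $N'=N^+(S')$.

As $\phi$ fixes~$Z$ pointwise, the choice of~$z$ gives $N'\cap Z=\emptyset$.
This has two consequences.
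First, $N'\setminus U\subseteq N\setminus(S\cup U)$.
Second, $(S'\cap N')\setminus U=\emptyset$, so $\psi(S')\ge2D$ by the first case.
Moreover, if $\phi(v)\in N'$ for some $v\in S\cap U$, then $v\in S'$.
So $(N'\cap U)\setminus\phi(S')\subseteq(N\cap U)\setminus\phi(S)$.
Thus $\psi(S)\ge\psi(S')\ge2D$.
\end{proofclaim}

Reversing all edges of~$H$ preserves the edge classes and the maximality of~$|U|$.
So Claim~\ref{clm:move} also holds with in-neighbours in place of out-neighbours.

Let $A$ and~$B$ be the sets of tails and of heads of the edges in~$\mathcal E$.
Then $A=N^-(B)$ and $U\subseteq A\cap B$.
Applying~\eqref{eqn:expand} to the reverse of~$H$, we obtain
\[
|U|+2|A\setminus U|\ge|A|+|A\setminus B|\ge2D.
\]
Hence there is a configuration with all its tokens on~$A$.
Take it as the configuration at time~$0$, and apply Claim~\ref{clm:move} repeatedly, both forwards and backwards in time.
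The tokens trace out $2D$ tracks that are balanced at every time.
Each edge $z^i_0z^i_1$ has its tail in~$A$, so it lies in~$\mathcal E$.
\end{proof}

\section{Concluding remarks}

We have not determined the exact threshold in Theorem~\ref{thm:leaves}.
Proposition~\ref{prop:tight} suggests the following answer.

\begin{question}\label{qn:exact}
Does every oriented graph~$G$ with $\delta^0(G)\ge\lfloor(k+\ell-1)/2\rfloor$ contain every oriented tree with $k$ vertices and $\ell$ leaves?
\end{question}

For $\ell=2$ this is Conjecture~\ref{conj:Stein}.
For regular tournaments it follows from the conjecture of Havet and Thomass\'e.

The proof of Theorem~\ref{thm:leaves} only ever moves away from the root~$x^*$.
So if all edges of~$T$ point away from~$x^*$, then minimum out-degree can replace minimum semidegree.

We do not know whether the assumption on the height is needed in Theorem~\ref{thm:alpha}.
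It enters only in Claim~\ref{clm:good}, where it limits how much of the tree must stay on the home track.
We also use the density of~$G$ in an essential way, since tracks are followed in both directions.
A positive answer to our last question would remove both restrictions for trees of bounded degree.

\begin{question}
Let $\Delta$ be fixed, and let $T$ be a large tree of maximum degree at most~$\Delta$.
Does every oriented graph~$G$ with $\delta^0(G)\ge(1+o(1))\alpha(T)$ contain every orientation of~$T$?
\end{question}

\end{document}
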